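\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Quest}[Thm]{Question}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\pt}{\mathbf{p}}
\newcommand{\qt}{\mathbf{q}}
\newcommand{\rat}{\dashrightarrow}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Proj}{Proj}

\title{A K-unstable birationally solid Fano threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct terminal $\QQ$-factorial Fano 3-folds of Picard rank 1 which are birationally solid and not K-semistable. They are complete intersections $X_{10,14}\subset\PP(1,2,2,5,7,9)$ with two singular points. Each has exactly two models as a Mori fibre space and has delta invariant at most $146/159$. This gives a negative answer, in dimension three, to a question of Kim, Okada and Won. We also exhibit a birationally superrigid Fano 3-fold with alpha invariant at most $10/21$, which gives a negative answer to a question of Stibitz and Zhuang.
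\end{abstract}

\tableofcontents

\section{Introduction}

The Minimal Model Program replaces a uniruled variety by a \emph{Mori fibre space}. The outcome is usually far from unique, and Fano varieties of Picard rank 1 can be compared by how many other outcomes their birational class contains. Such a variety $W$ is \emph{birationally superrigid} if every birational map from $W$ to a Mori fibre space is an isomorphism. It is \emph{birationally rigid} if every Mori fibre space birational to $W$ is isomorphic to $W$. It is \emph{birationally solid} if it is not birational to a Mori fibre space over a base of positive dimension \cite{AO}. A smooth quartic 3-fold is superrigid \cite{IM}, while Corti and Mella \cite{CM} found singular quartics with exactly two models, which are solid but not rigid.

K-stability has a different origin, the existence problem for K\"ahler--Einstein metrics. Like rigidity, however, it is controlled by the singularities of pluri-anticanonical divisors. Odaka and Okada \cite{OO} proposed a relation between the two notions, and Kim, Okada and Won conjectured that every birationally rigid Fano variety is K-stable \cite[Conjecture~1.9]{KOW18}. They later asked whether solidity is already enough.

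\begin{Quest}[{\cite[\S7.4.a]{KOW23}}]\label{q:solid}
Is every birationally solid Fano variety K-stable?
\end{Quest}

The main general result in this direction involves Tian's alpha invariant $\alpha(W)$.

\begin{Thm}[{\cite[Theorem~1.2 and Corollary~3.1]{SZ}}]\label{thm:SZ}
A birationally superrigid Fano variety $W$ with $\alpha(W)\geq 1/2$ is K-stable.
\end{Thm}

\begin{Quest}[{\cite[Question~1.5]{SZ}}]\label{q:alpha}
Does every birationally superrigid Fano variety $W$ satisfy $\alpha(W)>1/2$?
\end{Quest}

Much of the evidence comes from 3-folds. Theorem~\ref{thm:SZ} was applied to the superrigid quasismooth weighted hypersurfaces in \cite{KOW23}. Campo and Okada \cite{CO} then proved K-stability of all quasismooth hypersurfaces of index 1, and Okada \cite{Ok26} recently proved it for all birationally rigid quasismooth weighted complete intersections. Concerning Question~\ref{q:alpha}, Cheltsov, Sarikyan and Zhuang \cite{CSZ} constructed superrigid Fano varieties with $1/2\leq\alpha\leq 1/2+\epsilon$ for every $\epsilon>0$. They also showed that the analogous bound fails in the presence of a finite group action.

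\section*{Main results}

We answer both questions in the negative for complex 3-folds. Let $P,Q\in\CC[u,y,z]$ be forms of degrees $5$ and $7$ such that
\begin{equation}\label{eq:PQ}
P(0,y,z)=y^5,\qquad Q(0,0,z)=z^7,
\end{equation}
and such that the affine 3-fold
\[
U\colon\big(v^2+t^3+P(1,y,z)\,t+Q(1,y,z)=0\big)\subset\mathbb{A}^4
\]
is smooth. By Bertini's theorem, a general pair satisfying \eqref{eq:PQ} has this property. So does the pair $P=y^5$, $Q=z^7+u^7$, for which $U$ is a non-zero level set of a quasi-homogeneous polynomial. Define
\begin{align*}
X&\colon\big(wx-t^2-P(x^2,y,z)=wt+v^2+Q(x^2,y,z)=0\big)\subset\PP(1_x,2_y,2_z,5_t,7_v,9_w),\\
Z&\colon\big(u(s^2+r^3)+rP(u,y,z)+Q(u,y,z)=0\big)\subset\PP(1_u,1_y,1_z,2_r,3_s).
\end{align*}

\begin{Thm}\label{thm:main}
The varieties $X$ and $Z$ are terminal $\QQ$-factorial Fano 3-folds with class group $\ZZ$. Moreover:
\begin{enumerate}
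\item Up to isomorphism, $X$ and $Z$ are the only Mori fibre spaces birational to $X$, and every birational self-map of $X$ is biregular. In particular, $X$ is birationally solid.
\item We have $\delta(X)\leq 146/159$. In particular, $X$ is not K-semistable.
\end{enumerate}
\end{Thm}

Together with \cite{Berman}, this has the following consequence.

\begin{Cor}
The Fano 3-fold
\[
(wx-t^2-y^5=wt+v^2+z^7+x^{14}=0)\subset\PP(1,2,2,5,7,9)
\]
is birationally solid and admits no weak K\"ahler--Einstein metric.
\end{Cor}

There are no such examples in lower dimension, where the only terminal Fano varieties of Picard rank 1 are $\PP^1$ and $\PP^2$. Our second example is the hypersurface
\[
V\colon\big(u(w^2+x^{20}+u^{20})+y^7+z^3=0\big)\subset\PP(1_u,1_x,3_y,7_z,10_w).
\]

\begin{Thm}\label{thm:alpha}
The variety $V$ is a birationally superrigid Fano 3-fold with $\Cl(V)=\ZZ K_V$ and $\alpha(V)\leq 10/21<1/2$.
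\end{Thm}

Since $X$ has two models, Theorem~\ref{thm:main} does not decide the conjecture for rigid 3-folds. Theorem~\ref{thm:alpha} shows that Theorem~\ref{thm:SZ} does not cover all superrigid 3-folds. None of $X$, $Z$, $V$ is quasismooth.

The 3-fold $X$ is a degenerate member of Family 97 in \cite{DG}. There Duarte Guerreiro uses a toric 2-ray game to link the quasismooth members to hypersurfaces of degree 7, and our map $X\rat Z$ is given by the same formula. The closest precedent for Theorem~\ref{thm:main}(1) is Okada's theorem \cite{Ok25} that a quasismooth $X_{12,14}\subset\PP(1,2,3,4,7,11)$ has exactly two models. The exclusion techniques we use come from \cite{CPR,Corti00,CM,CP}.

\paragraph{Structure of the paper.} Sections~\ref{sec:not} and \ref{sec:prelim} fix notation and state the results we quote. In Section~\ref{sec:link} we find the singularities of the three varieties and study the map $X\rat Z$. In Section~\ref{sec:K} we destabilise $X$ by a weighted blowup and bound $\alpha(V)$. In Section~\ref{sec:excl} we exclude all the remaining maximal centres and finish the proofs. Section~\ref{sec:table} collects the outcome in a table.

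\section{Notation}\label{sec:not}

We work over $\CC$. A \textbf{Fano 3-fold} is a projective 3-fold with terminal $\QQ$-factorial singularities and ample anticanonical divisor. The discrepancy of a prime divisor $E$ over $W$ is $a_W(E)$.

For a weighted complete intersection $W=\Proj R$ we write $A$ for the class of $\mathcal{O}_W(1)$. We write $\pt_\xi$ for the point where only the coordinate $\xi$ is non-zero. An \textbf{orbifold point} is a point whose $\CC^*$-orbit in $\operatorname{Spec}R$ has non-trivial stabiliser. Away from such points $A$ is Cartier. We say that $W$ is \textbf{quasismooth} at a point if $\operatorname{Spec}R$ is smooth along the corresponding orbit.

We put $Q_0=Q(0,y,z)$, $D_X=(x=0)\subset X$ and $D_Z=(u=0)\subset Z$. The surface $D_Z$ has equation $ry^5+Q_0=0$. It contains the curves
\[
C\colon(u=y=z=0),\qquad L_c\colon\big(u=z-cy=r+Q_0(1,c)y^2=0\big),\quad c\in\CC .
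\]
Here $C=\PP(2,3)$ and $L_c=\PP(1,3)$, so $A\cdot C=1/6$ and $A\cdot L_c=1/3$. All these curves pass through $\pt_s$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Terminal singularities and class groups}

Two kinds of singular points occur in this paper. The first are the quotient points $\frac1k(1,b,k-b)$ with $\gcd(b,k)=1$. The second are the germs
\begin{equation}\label{eq:cA}
\big(x_1x_2=h(x_3,x_4)\big)\subset\CC^4,\qquad h\in\CC\{x_3,x_4\}\text{ irreducible}.
\end{equation}
The latter are isolated compound du Val points of type $cA_{\mult h-1}$, so both kinds are terminal. The local class group of an isolated singularity $x_1x_2=h$ is free, of rank one less than the number of branches of $h$; see \cite[2.2.7]{Kollar}. Hence \eqref{eq:cA} is factorial.

\begin{Lem}\label{lem:cl}
Let $W=\Proj R\subset\PP(a_0,\dots,a_N)$ be a 3-dimensional weighted complete intersection of degrees $d_j$. Suppose that $W$ has finitely many orbifold points and is quasismooth at them. Suppose also that every non-quasismooth point is of the form \eqref{eq:cA}. Then $W$ is a normal variety with
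\[
\Cl(W)=\ZZ A,\qquad -K_W\sim\Big(\sum a_i-\sum d_j\Big)A .
\]
\end{Lem}

\begin{proof}
Away from the orbifold points, the punctured cone over $W$ is a Zariski locally trivial $\CC^*$-bundle. Hence the punctured cone is locally factorial. A complete intersection local ring which is factorial in codimension at most 3 is factorial \cite[XI, Corollaire~3.14]{SGA2}. Since $\dim R=4$, the cone is factorial at its vertex too. Thus $R$ is a normal domain and, by graded Nakayama, each homogeneous prime of height one is principal. As $\CC^*$ acts freely in codimension one, this gives $\Cl(W)=\ZZ A$. The formula for $K_W$ is adjunction.
\end{proof}

\subsection{Maximal extractions}

An \textbf{extraction} is an extremal divisorial contraction $Y\to W$ in the Mori category.

\begin{Def}
Let $W$ be a Fano 3-fold of Picard rank 1 and let $\MM\sim_\QQ-nK_W$ be a movable linear system. An extraction with exceptional divisor $E$ is \textbf{maximal} for $\MM$ if $\ord_E\MM>n\,a_W(E)$. The image of $E$ in $W$ is then called a \textbf{maximal centre}.
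\end{Def}

\begin{Thm}[{\cite[Proposition~2.10 and Theorem~4.2]{Corti95}}]\label{thm:NF}
Let $W'/B$ be a 3-fold Mori fibre space. There is a very ample linear system $\MM'$ on $W'$ with the following property. If $\phi\colon W\rat W'$ is a birational map from a Fano 3-fold of Picard rank 1 and $\phi$ is not an isomorphism, then $\phi_*^{-1}\MM'$ has a maximal extraction.
\end{Thm}

\begin{Thm}[{\cite{Kawamata}}]\label{thm:kawamata}
If the centre of an extraction contains a terminal point $\frac1k(1,b,k-b)$, $k\geq2$, then the extraction is the weighted blowup of that point with weights $\frac1k(1,b,k-b)$. It is called the \textbf{Kawamata blowup} and has discrepancy $1/k$.
\end{Thm}

The next result is the case $N=5$ of Kawakita's classification of the extractions from the points $x_1x_2+x_3^2+x_4^N=0$.

\begin{Thm}[{\cite[Theorem~1.1]{Kawakita02}}]\label{thm:kawakita}
An extraction centred at a point $(x_1x_2+x_3^2+x_4^5=0)$ is, in suitable analytic coordinates with this equation, the weighted blowup with weights $(1,1,1,1)$ or $(1,3,2,1)$. Its discrepancy is $1$ or $2$, respectively.
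\end{Thm}

We also need the following local results. In the first two, $M_1$ and $M_2$ are general members of a movable linear system $\MM$.

\begin{Thm}\label{thm:local}
\leavevmode
\begin{enumerate}
\item \cite[Theorem~3.1]{Corti00} If $(\CC^2,\frac1n\MM)$ is not log canonical at $0$, then $(M_1\cdot M_2)_0>4n^2$.
\item \cite[Corollary~3.4]{Corti00} If a smooth point $\pt$ of a 3-fold $W$ is a centre of non-canonical singularities of $(W,\frac1n\MM)$, then $\mult_\pt(M_1\cdot M_2)>4n^2$.
\item \cite{Kawakita07} Let $W$ be a normal variety with $K_W$ $\QQ$-Cartier and let $S\subset W$ be a normal Cartier divisor. Let $\Delta$ be an effective $\QQ$-Cartier divisor not containing $S$. Then $(W,S+\Delta)$ is log canonical near $S$ if and only if $(S,\Delta|_S)$ is log canonical.
\end{enumerate}
\end{Thm}

\subsection{K-stability}

Let $W$ be a Fano 3-fold and $F$ a prime divisor over $W$. Put $N_m=h^0(W,-mK_W)$ and
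\[
S_W(F)=\lim_{m\to\infty}\frac{1}{mN_m}\sum_{j\geq1}\dim\big\{f\in H^0(W,-mK_W):\ord_Ff\geq j\big\},
\]
where $m$ runs over the integers for which $mK_W$ is Cartier. This equals
\[
\frac1{(-K_W)^3}\int_0^\infty\operatorname{vol}(-K_W-\tau F)\,d\tau .
\]
The sum over $j$ is at least $\sum_i\ord_Ff_i$ for any basis $f_1,\dots,f_{N_m}$. The \textbf{delta invariant} is
\[
\delta(W)=\inf_F\frac{1+a_W(F)}{S_W(F)}.
\]
By the valuative criterion \cite{Fujita,Li}, a K-semistable $W$ has $\delta(W)\geq1$. The \textbf{alpha invariant} $\alpha(W)$ is the infimum of the log canonical thresholds of the effective divisors $D\sim_\QQ-K_W$.

\section{The Sarkisov link}\label{sec:link}

\subsection{Singularities}

\begin{Prop}\label{prop:sing}
Each of $X$, $Z$, $V$ is a Fano 3-fold with class group $\ZZ A$.
\begin{enumerate}
\item On $X$ we have $-K_X\sim2A$ and $A^3=1/9$. The singular points are $\pt_w$, of type $\frac19(1,1,8)$, and $\qt=(0:0:-1:0:1:0)$, of type $x_1x_2+x_3^2+x_4^5=0$.
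\item On $Z$ we have $-K_Z\sim A$ and $A^3=7/6$. The singular points are $\pt_r$, of type $\frac12(1,1,1)$, $\pt_s$, of type $\frac13(1,1,2)$, and $\qt'=(0:0:0:-1:1)$, of type $cA_4$. All three lie on $C$.
\item On $V$ we have $-K_V\sim A$ and $A^3=1/10$. The singular points are $\pt_w$, of type $\frac1{10}(1,3,7)$, and $\qt_\pm=(0:1:0:0:\pm i)$, of type $cA_2$.
\end{enumerate}
\end{Prop}

\begin{proof}
We describe the singularities. The remaining claims then follow from Lemma~\ref{lem:cl}.

(1) Setting $x=1$ and eliminating $w$ identifies $X\setminus D_X$ with $U$, which is smooth. Along $x=0$, the columns of the Jacobian matrix corresponding to $x,t,w$ are
\[
\begin{pmatrix}w&-2t&0\\0&w&t\end{pmatrix}.
\]
So $X$ is quasismooth unless $x=t=w=0$. In that case $y=0$ and $v^2+z^7=0$, which defines the single point $\qt$. It is not an orbifold point. Near $\qt$ we set $z=-1$ and eliminate $v$ with the second equation. The first equation becomes $xw'=t^2+y^5$, where $w'\equiv w \pmod x$.

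An orbifold point of the ambient space is $\pt_t$, $\pt_v$, $\pt_w$ or a point of $(x=t=v=w=0)$. By \eqref{eq:PQ}, only $\pt_w$ lies on $X$. There the equations eliminate $x$ and $t$. Thus $y,z,v$ are orbifold coordinates and the type is $\frac19(2,2,7)=\frac19(1,1,8)$.

(2) Again $Z\setminus D_Z\simeq U$. Along $u=0$, the derivative of the equation with respect to $r$ is $y^5$. If $u=y=0$ then $z=0$, and the derivative with respect to $u$ is $s^2+r^3$. Thus $\qt'$ is the only non-quasismooth point. Setting $r=-1$, the equation near $\qt'$ is
\begin{equation}\label{eq:q'}
u\theta=y^5-Q_0(y,z),\qquad\theta=s^2-1+(Q-Q_0-P+y^5)/u,
\end{equation}
where $u,\theta,y,z$ are analytic coordinates. The Newton polygon of $y^5-Q_0$ is the segment from $(5,0)$ to $(0,7)$, so this germ is irreducible. The orbifold points are $\pt_r$ and $\pt_s$, and at both the equation eliminates $u$.

(3) The partial derivatives vanish exactly when $u=y=z=w^2+x^{20}=0$. This gives the points $\qt_\pm$, with local equation $u\theta+y^7+z^3=0$ for a suitable coordinate $\theta$. The only orbifold point of $V$ is $\pt_w$, where the equation eliminates $u$.
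\end{proof}

In particular $D_X$ and $D_Z$ are prime divisors, since their classes generate the class groups.

\subsection{The two Kawamata blowups}

The identifications $X\setminus D_X\simeq U\simeq Z\setminus D_Z$ define a birational map
\[
\sigma\colon X\rat Z,\qquad(u:y:z:r:s)=(x^2:y:z:t/x:v/x).
\]
Let $E$ be the exceptional divisor of the Kawamata blowup $Y\to X$ of $\pt_w$. Let $E'$ be that of the Kawamata blowup $Y'\to Z$ of $\pt_r$. For quasismooth members of the family the next lemma is part of \cite[Section~5.1]{DG}. We check it directly in our setting.

\begin{Lem}\label{lem:link}
As divisorial valuations, $E=D_Z$ and $E'=D_X$. Hence $\sigma$ lifts to an isomorphism in codimension one $Y\rat Y'$.
\end{Lem}

\begin{proof}
On the smooth cover $w=1$ of the germ $\pt_w\in X$, the equations read
\begin{equation}\label{eq:local}
\varepsilon x=t^2+y^5,\qquad t\equiv-v^2-Q_0(y,z)\pmod{x^2},
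\end{equation}
where $\varepsilon$ is a unit with $\varepsilon(0)=1$. Let $\nu=9\ord_E$. It is the monomial valuation with $\nu(y,z,v)=(1,1,8)$. If $\nu(t)<7$, then \eqref{eq:local} gives
\[
\nu(t)\geq2\nu(x)\geq\min\{4\nu(t),10\},
\]
which is impossible as $\nu(t)>0$. So $\nu(t)\geq7$, and the initial forms of $x$ and $t$ are $y^5$ and $-Q_0$. Therefore
\[
\nu(x^2,\,y,\,z,\,t/x,\,v/x)=(10,1,1,2,3),
\]
and the centre of $E$ on $Z$ has its generic point in $D_Z\cap(y\neq0)$. The functions $z/y$ and $s/y^3$ restrict to $z/y$ and $v/y^8$ on $E=\PP(1,1,8)$. These are algebraically independent, so the centre is $D_Z$.

On the cover $r=1$ of $\pt_r\in Z$, the valuation $2\ord_{E'}$ is the order in $y,z,s$. The equation of $Z$ shows that $u$ has order $5$. The coordinate ring of $X\cap(zt\neq0)$ is generated by
\[
\frac{xt}{z^3}=\frac{ur}{z^3},\qquad
\Big(\frac{t^2}{z^5}\Big)^{\pm1}=\Big(\frac{ur^2}{z^5}\Big)^{\pm1},\qquad
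\frac{wt}{z^7}=-\frac{us^2+Q}{z^7},\qquad
\frac yz,\qquad\frac{v}{tz}=\frac{s}{rz}.
\]
All of these are regular at the generic point of $E'$, and the first vanishes there. The last two are algebraically independent on $E'=\PP^2$. So the centre of $E'$ on $X$ is $D_X$.
\end{proof}

\begin{Cor}\label{cor:untwist}
Let $\MM_X\sim_\QQ-nK_X$ be a movable linear system and let $\MM_Z=\sigma_*\MM_X\sim_\QQ-n'K_Z$. If $Y\to X$ is maximal for $\MM_X$, then $n'<n$. If $Y'\to Z$ is maximal for $\MM_Z$, then $n<n'$.
\end{Cor}

\begin{proof}
The proper transform on $Y$ satisfies $\MM_Y+nK_Y\sim_\QQ(n/9-\ord_E\MM_X)E$. By Lemma~\ref{lem:link} we may push this relation forward to $Z$, where $E$ becomes $D_Z\sim-K_Z$. The same argument applies to $Y'$, with $2D_X\sim-K_X$. We obtain
\[
n'-n=\frac n9-\ord_E\MM_X,\qquad 2(n-n')=\frac{n'}2-\ord_{E'}\MM_Z.\qedhere
\]
\end{proof}

\section{K-instability}\label{sec:K}

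By \eqref{eq:local}, the divisor $D_X$ is approximated near $\pt_w$ by $(v^2+z^7)^2+y^5=0$. We blow up with the weights that make this equation homogeneous.

\begin{Prop}\label{prop:unstable}
Let $F$ be the exceptional divisor of the weighted blowup of $\pt_w\in X$ with weights $\frac19(28,10,35)$ on $(y,z,v)$. Then
\[
1+a_X(F)=\frac{146}{18},\qquad S_X(F)\geq\frac{159}{18}.
\]
\end{Prop}

\begin{proof}
The vector $\frac19(28,10,35)=\frac19(1,1,8)+(3,1,3)$ is primitive in the lattice $\ZZ^3+\ZZ\cdot\frac19(1,1,8)$. So $F$ is well defined and $1+a_X(F)=(28+10+35)/9=73/9$.

Put $\nu=9\ord_F$. We have $\nu(v^2+Q_0)\geq70$ and $\nu(y^5)=140$. If $\nu(t)<70$, then \eqref{eq:local} gives $\nu(t)\geq2\nu(x)\geq\min\{4\nu(t),280\}$, which is impossible. Hence $\nu(t)\geq70$ and $\nu(x)\geq140$.

The first equation of $X$ is monic of degree 2 in $t$ and does not involve $v$. The second is monic of degree 2 in $v$. So the homogeneous coordinate ring $R$ of $X$ is free over $\CC[x,y,z,w]$ with basis $1,t,v,tv$. Since $R$ is normal, $H^0(X,-mK_X)=R_{2m}$. This space has as a basis the monomials
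\[
x^iy^jz^kw^lt^ev^{e'},\qquad i+2j+2k+9l+5e+7e'=2m,\qquad e,e'\in\{0,1\}.
\]
Let $9\mid m$. Then $w^{2m/9}$ trivialises $-mK_X$ at $\pt_w$. The monomial above therefore vanishes along $F$ to order at least $(140i+28j+10k)/9$.

Fix $e,e'$ and let $m\to\infty$. The points $(i,j,k,l)/m$ equidistribute in the simplex with vertices
\[
(2,0,0,0),\quad(0,1,0,0),\quad(0,0,1,0),\quad(0,0,0,\tfrac29),
\]
whose barycentre is $(\frac12,\frac14,\frac14,\frac1{18})$. Therefore
\[
S_X(F)\geq\frac19\Big(\frac{140}{2}+\frac{28}{4}+\frac{10}{4}\Big)=\frac{159}{18}.\qedhere
\]
\end{proof}

\begin{Lem}\label{lem:alpha}
We have $\alpha(V)\leq10/21$.
\end{Lem}

\begin{proof}
Take a general point of the curve $(u=y=z=0)\subset V$ and set $x=1$. There $V$ is smooth, $y$ and $z$ are part of a system of local coordinates, and $u$ is a unit times $y^7+z^3$. So the divisor $(u=0)\in|-K_V|$ has log canonical threshold $\frac17+\frac13=\frac{10}{21}$ at this point.
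\end{proof}

\section{Exclusion}\label{sec:excl}

In this section $W$ is one of $X$, $Z$, $V$, with $-K_W\sim\iota A$. We let $\MM\sim_\QQ-nK_W$ be a movable linear system with general members $M_1,M_2$, and we put $M=\frac1nM_1$. Thus
\begin{equation}\label{eq:deg}
A\cdot M_1\cdot M_2=n^2\iota^2A^3,\qquad
\iota^2A^3=\tfrac49,\ \tfrac76,\ \tfrac1{10}\quad\text{for }W=X,\ Z,\ V.
\end{equation}
On $Z$ we will restrict to the following anticanonical surfaces.

\begin{Lem}\label{lem:surface}
Let $c,d\in\CC$ and $S=(z=cy+du)\subset Z$. Then $S$ is normal and is smooth along $C\setminus\{\pt_r,\pt_s,\qt'\}$. The germ $\qt'\in S$ is the $A_4$ point $\CC^2/\mu_5$, and $C$ is the image of a coordinate axis. On $S$ we have
\[
C\cdot L_c=\frac13,\qquad C^2=-\frac1{30}.
\]
\end{Lem}

\begin{proof}
The two derivatives used in Proposition~\ref{prop:sing}(2) show that $S$ is quasismooth along $(u=0)\setminus\{\qt'\}$. By \eqref{eq:q'}, near $\qt'$ the surface is $u\theta=y^5\cdot(\text{unit})$, with $C=(u=y=0)$. This is the stated $A_4$ point. Every curve on $S$ meets the ample divisor $(u=0)$, so $S$ has finitely many non-quasismooth points. Being a weighted hypersurface, it is normal.

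We have $D_Z|_S=5C+L_c$. The curves $C$ and $L_c$ meet only at $\pt_s$, and they are transverse in the orbifold coordinates $y,r$ of $S$. Hence $C\cdot L_c=1/3$. The equality $\frac16=A\cdot C=5C^2+\frac13$ gives $C^2$.
\end{proof}

\subsection{Exclusion of curves}

\begin{Prop}\label{prop:curves}
No curve is a maximal centre of $X$, $Z$ or $V$.
\end{Prop}

\begin{proof}
Suppose that the curve $\Gamma\subset W$ is a maximal centre for $\MM$. Over the generic point of $\Gamma$ the extraction is the ordinary blowup, so $\lambda=\frac1n\mult_\Gamma\MM>1$. By Theorem~\ref{thm:kawamata}, $\Gamma$ contains no orbifold point, and so $A\cdot\Gamma$ is a positive integer. By \eqref{eq:deg} we have $\lambda^2A\cdot\Gamma\leq\iota^2A^3$. This leaves only $W=Z$ and $A\cdot\Gamma=1$. Let $\pi\colon Z\rat\PP^2$ be the projection $(u:y:z)$, whose base locus is $C$.

\emph{Suppose that $\Gamma\cap C=\emptyset$.} Then $\Gamma$ lies in the smooth locus of $Z$. The morphism $\pi|_\Gamma$ is finite and birational onto a line, hence an isomorphism onto it. Thus
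\[
\Gamma=(\ell=r-f_2=s-f_3=0)
\]
for forms $\ell,f_2,f_3\in\CC[u,y,z]$ of degrees $1,2,3$. Let $\varphi$ be the blowup of $\Gamma$, with exceptional divisor $G$. The forms of degree 3 in the ideal of $\Gamma$ generate its ideal sheaf near $\Gamma$, and their only common zero outside $\Gamma$ is $\pt_r$. So $3\varphi^*A-G$ is nef. We have $\varphi^*A\cdot G^2=-1$ and $G^3=-\deg N_{\Gamma/Z}=1$. Therefore
\[
0\leq(3\varphi^*A-G)\cdot(\varphi^*A-\lambda G)^2=\frac72-2\lambda-4\lambda^2,
\]
which contradicts $\lambda>1$.

\emph{Suppose that $\Gamma$ meets $C$.} Note that $\Gamma\neq C$, because $\pt_s\in C$. On the normalisation of $\Gamma$, the forms $u,y,z$ cut a linear system of degree 1 with a base point. Hence $\pi(\Gamma)$ is a point. The only curves over points of the line $(u=0)$ are $C$ and the $L_c$, and these contain $\pt_s$. So $\pi(\Gamma)=(1:y_0:z_0)$.

Let $S=(z=z_0u)$. The divisor $(y=y_0u)$ on $S$ has degree $7/6$ and contains $C$ and $\Gamma$, so it equals $C+\Gamma$. By Lemma~\ref{lem:surface}, the curve $C$ is $\QQ$-Cartier on $S$, and hence so is $\Gamma$. We compute
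\[
C\cdot\Gamma=\frac16+\frac1{30}=\frac15,\qquad\Gamma^2=1-\frac15=\frac45.
\]
The effective divisor $N=6C+\Gamma$ satisfies $N\cdot C=0$ and $N\cdot\Gamma=2$, so it is nef. Since $M|_S\geq\lambda\Gamma$, we get
\[
2=N\cdot M|_S\geq\lambda\,N\cdot\Gamma=2\lambda,
\]
again a contradiction.
\end{proof}

\subsection{Exclusion of non-singular points}

We use the method of isolating classes of \cite[Section~5]{CPR}. A set of forms \textbf{isolates} $\pt$ if $\pt$ is an isolated point of their common zero locus in $W$.

\begin{Lem}\label{lem:isol}
Suppose that a smooth point $\pt\in W$ is isolated by forms of degree at most $l$, where $l\iota^2A^3\leq4$. Then $\pt$ is not a maximal centre.
\end{Lem}

\begin{proof}
Given an irreducible curve $\Gamma\ni\pt$, one of the forms does not vanish identically on $\Gamma$. Hence $\mult_\pt\Gamma\leq lA\cdot\Gamma$. By \eqref{eq:deg} we get $\mult_\pt(M_1\cdot M_2)\leq4n^2$, and Theorem~\ref{thm:local}(2) applies.
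\end{proof}

\begin{Cor}\label{cor:smooth}
No smooth point of $X$ or $V$, and no point of $Z\setminus C$, is a maximal centre.
\end{Cor}

\begin{proof}
By \eqref{eq:deg} it suffices to isolate the point $\pt$ with $l=9$, $3$ and $10$ on $X$, $Z$ and $V$, respectively. Suppose that a coordinate $\xi$ of weight 1 is non-zero at $\pt$. Then we take the forms $\eta-\beta_\eta\,\xi^{\deg\eta}$, where $\eta$ runs over the other coordinates and the constants $\beta_\eta$ are chosen so that the forms vanish at $\pt$. This covers $Z\setminus C$. The remaining cases are as follows, with constants $\beta,\gamma$ chosen in the same way.
\begin{itemize}
\item On $X$, suppose $x=0$ and $y\neq0$ at $\pt$. Then $t\neq0$, and we take $x,\ z-\beta y,\ v-\gamma ty$.
\item On $X$, suppose $x=y=0$ at $\pt$. Then $t=0$ and $vz\neq0$, and we take $x,\ y,\ w-\gamma vz$.
\item On $V$, suppose $u=x=0$ at $\pt$. Then $yz\neq0$, and we take $u,\ x,\ w-\gamma yz$.
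\end{itemize}
In each case the equations show that the common zero locus is finite.
\end{proof}

The next argument treats the smooth points of $Z$ on $C$ together with the $cA_4$ point.

\begin{Prop}\label{prop:C}
No point $\pt\in C\setminus\{\pt_r,\pt_s\}$ is a maximal centre of $Z$.
\end{Prop}

\begin{proof}
The support of $M$ does not contain $D_Z$, so it does not contain $L_c$ for general $c$. Let $S=(z=cy)$ and write $M|_S=\mu C+\Delta$, where $\Delta\geq0$ contains neither $C$ nor $L_c$. By Lemma~\ref{lem:surface},
\[
\frac13=M\cdot L_c\geq\frac\mu3,\qquad\Delta\cdot C=\frac16+\frac\mu{30}.
\]
Hence $\mu\leq1$ and $\Delta\cdot C\leq1/5$.

The germ $\pt\in S$ has a smooth cover of degree $1$ or $5$, \'etale away from $\pt$. On this cover the preimage of $C$ is smooth, and its local intersection number with the pullback of $\Delta$ is at most $5\cdot\frac15=1$. By Theorem~\ref{thm:local}(3), the pullback of $(S,C+\Delta)$ is log canonical. So $(S,C+\Delta)$ is log canonical at $\pt$, and so is $(S,M|_S)$, since $\mu\leq1$.

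The surface $S$ is Cartier at $\pt$. Applying Theorem~\ref{thm:local}(3) again, $(Z,S+M)$ is log canonical at $\pt$. For every prime divisor $G$ with centre $\pt$ we conclude that
\[
a_Z(G)-\ord_GM\geq\ord_GS-1\geq0.\qedhere
\]
\end{proof}

\subsection{Exclusion of singular points}

We use the following form of a criterion of Cheltsov and Park \cite[Lemma~3.2.8]{CP}.

\begin{Lem}\label{lem:test}
Let $G$ be the exceptional divisor of an extraction from a point of $W$. Suppose that there are infinitely many irreducible curves $\Gamma\subset W$ whose proper transforms $\widetilde\Gamma$ satisfy
\[
-K_W\cdot\Gamma\leq a_W(G)\,G\cdot\widetilde\Gamma .
\]
Then the extraction is not maximal.
\end{Lem}

\begin{proof}
One of the curves is not in the base locus of $\MM$. For this curve we have $G\cdot\widetilde\Gamma>0$ and
\[
(\ord_G\MM)\,G\cdot\widetilde\Gamma\leq-nK_W\cdot\Gamma\leq n\,a_W(G)\,G\cdot\widetilde\Gamma.\qedhere
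\]
\end{proof}

Suppose that the extraction is one of the weighted blowups in Theorems~\ref{thm:kawamata} and \ref{thm:kawakita}, with weights $b_i\in\QQ$ on coordinates $x_i$. For sufficiently divisible $e$, the ideal of $eG$ is generated by the functions $x_i^{e/b_i}$. So for any branch $\gamma$ of $\Gamma$ through the centre,
\begin{equation}\label{eq:branch}
G\cdot\widetilde\Gamma\geq\min_i\frac{\ord_\gamma x_i}{b_i}.
\end{equation}
At a point of index $k$, we understand $\ord_\gamma x_i$ as $\frac1k\ord_\gamma(x_i^k)$.

\begin{Cor}\label{cor:quot}
The points $\pt_s\in Z$ and $\pt_w\in V$ are not maximal centres.
\end{Cor}

\begin{proof}
Only the Kawamata blowups need to be considered. On $Z$, the curves $L_c$ have anticanonical degree $1/3$. On $V$, the curves
\[
(u=y-c^3x^3=z+c^7x^7=0)=\PP(1,10),\qquad c\in\CC,
\]
have anticanonical degree $1/10$. In both cases the degree equals the discrepancy. The orbifold coordinates have orders at least $\frac13(1,1,2)$ and $\frac1{10}(1,3,7)$ along these curves, respectively. So \eqref{eq:branch} gives $G\cdot\widetilde\Gamma\geq1$, and Lemma~\ref{lem:test} applies.
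\end{proof}

\begin{Prop}\label{prop:q}
The point $\qt\in X$ is not a maximal centre.
\end{Prop}

\begin{proof}
For $c\in\CC$, the form $w-cty^2$ cuts on $D_X$ a 1-cycle of $A$-degree $9A^3=1$. Near $\qt$ we use the coordinates $x,w,t,y$ of Proposition~\ref{prop:sing}(1). The cycle has the single branch
\[
\gamma\colon\quad(x,w,t,y)=(0,\ c\tau^9,\ \tau^5,\ -\tau^2).
\]
Let $\Gamma_c$ be the component containing this branch. The curves $\Gamma_c$ are pairwise distinct, and $-K_X\cdot\Gamma_c\leq2$.

Take an extraction centred at $\qt$, with exceptional divisor $G$ and coordinates $x_1,\dots,x_4$ as in Theorem~\ref{thm:kawakita}. Let $\mathfrak m$ be the maximal ideal of $\qt$. The tangent cone is $xw=t^2$ in the old coordinates and $x_1x_2+x_3^2=0$ in the new ones. Comparing its singular line in the two systems gives
\[
(x_1,x_2,x_3)+\mathfrak m^2=(x,w,t)+\mathfrak m^2 .
\]
Hence $\ord_\gamma x_i\geq4$ for $i\leq3$, and $\ord_\gamma x_4\geq2$.

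For the weights $(1,1,1,1)$, formula \eqref{eq:branch} gives $a_X(G)\,G\cdot\widetilde\Gamma_c\geq2$. For the weights $(1,3,2,1)$ it gives $a_X(G)\,G\cdot\widetilde\Gamma_c\geq2\cdot\frac43$. In both cases Lemma~\ref{lem:test} applies.
\end{proof}

\begin{Prop}\label{prop:qpm}
The points $\qt_\pm\in V$ are not maximal centres.
\end{Prop}

\begin{proof}
Let $\pt=\qt_\pm$. The forms $w\mp ix^{10}$, $ux^9$, $yx^7$, $zx^3$ have degree 10 and generate the maximal ideal of $\pt$. A general linear combination of them defines a surface $T$ with an $A_2$ point at $\pt$. It contains no component of $M_1\cap M_2$ through $\pt$. Since $T$ is ample, \eqref{eq:deg} gives
\[
(T\cdot M_1\cdot M_2)_\pt\leq T\cdot M_1\cdot M_2=n^2 .
\]
Suppose that $\pt$ is a maximal centre for $\MM$. As $T$ is Cartier, $(V,T+\frac1n\MM)$ is not log canonical at $\pt$. By Theorem~\ref{thm:local}(3), neither is $(T,\frac1n\MM|_T)$. Pull this pair back to the triple cover $\CC^2$ of the $A_2$ point. Theorem~\ref{thm:local}(1) gives $3(T\cdot M_1\cdot M_2)_\pt>4n^2$, a contradiction.
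\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Proposition~\ref{prop:sing}, and part (2) follows from Proposition~\ref{prop:unstable}.

By Propositions~\ref{prop:curves} and \ref{prop:q} and Corollary~\ref{cor:smooth}, the only possible maximal centre of $X$ is $\pt_w$. By Propositions~\ref{prop:curves} and \ref{prop:C} and Corollaries~\ref{cor:smooth} and \ref{cor:quot}, the only possible maximal centre of $Z$ is $\pt_r$. By Theorem~\ref{thm:kawamata}, the corresponding extractions are $Y\to X$ and $Y'\to Z$.

Let $\phi\colon X\rat W'$ be a birational map to a Mori fibre space $W'/B$, and take $\MM'$ as in Theorem~\ref{thm:NF}. Write its proper transforms on $X$ and $Z$ as $\MM_X\sim_\QQ-nK_X$ and $\MM_Z\sim_\QQ-n'K_Z$. By Theorem~\ref{thm:NF} and Corollary~\ref{cor:untwist}, if $\phi$ is not an isomorphism then $n'<n$. Likewise, if $\phi\circ\sigma^{-1}$ is not an isomorphism then $n<n'$.

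So one of the two maps is an isomorphism. Thus $W'$ is isomorphic to $X$ or $Z$, and $B$ is a point. Finally $X\not\simeq Z$, since their anticanonical degrees differ. Taking $W'=X$ therefore shows that every birational self-map of $X$ is biregular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
By Proposition~\ref{prop:sing}, $V$ is a Fano 3-fold with $\Cl(V)=\ZZ K_V$. It has no maximal centre, by Propositions~\ref{prop:curves} and \ref{prop:qpm} and Corollaries~\ref{cor:smooth} and \ref{cor:quot}. So it is superrigid by Theorem~\ref{thm:NF}. The bound on $\alpha(V)$ is Lemma~\ref{lem:alpha}.
\end{proof}

\section{The Table}\label{sec:table}

Each row records a singular point. The last column gives the other end of the link centred there, and is empty when the point is not a maximal centre.

\begin{center}
\small
\begin{tabular}{lllll}
\toprule
3-fold & $(-K)^3$ & Point & Reference & New model\\
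\midrule
$X_{10,14}\subset\PP(1,2,2,5,7,9)$ & $8/9$ & $\frac19(1,1,8)$ & Lem.~\ref{lem:link} & $\frac12(1,1,1)\in Z$\\[2pt]
 & & $cA_1$ & Prop.~\ref{prop:q} & \\
\midrule
$Z_7\subset\PP(1,1,1,2,3)$ & $7/6$ & $\frac12(1,1,1)$ & Lem.~\ref{lem:link} & $\frac19(1,1,8)\in X$\\[2pt]
 & & $\frac13(1,1,2)$ & Cor.~\ref{cor:quot} & \\[2pt]
 & & $cA_4$ & Prop.~\ref{prop:C} & \\
\midrule
$V_{21}\subset\PP(1,1,3,7,10)$ & $1/10$ & $\frac1{10}(1,3,7)$ & Cor.~\ref{cor:quot} & \\[2pt]
 & & $2\times cA_2$ & Prop.~\ref{prop:qpm} & \\
\bottomrule
\end{tabular}
\end{center}

\end{document}
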